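# Distance Estimators from Sampled Data: Short Proofs and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen (KDD 2014) showed how to estimate $L_p$ distances from independent or coordinated weighted samples. We give a short, self-contained proof of her main result: for every $p>0$, both sampling models have explicit estimators that are nonnegative, unbiased, admissible and of finite variance. The proof also yields the characterization of pointwise optimal estimators and the competitive ratios $4$, $2$ and $5/2$ of the L\* estimator.

One of the published claims is false: L\* is not admissible, and we exhibit an estimator that dominates it. We prove instead that L\* has uniformly minimum variance among monotone estimators. Admissibility in both models is supplied by U\*.

## 1 Introduction

Logs and measurements are often recorded repeatedly over the same keys, and the $L_p$ distance between two such *instances* measures how much has changed. When only a weighted sample of each instance is kept, we can estimate $L_p^p$ by adding up, over the keys of interest, estimates of $|v_1-v_2|^p$. These estimates should be nonnegative, and they should be unbiased so that errors cancel in the sum.

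The Horvitz–Thompson (HT) estimator [8] divides an observed quantity by the probability of observing it. It does not apply directly here. A zero is never sampled, so for the values $(5,0)$ no outcome reveals the difference. Cohen [1] overcame this with two estimators that use partial information: L\*, for independent and coordinated samples, and U\*, for coordinated samples. Her analysis draws on the theory developed in [2, 4, 5].

**Contributions:** We prove the results of [1] from first principles, as Theorem 2.1. There are three ideas.

- Independent sampling is coordinated sampling with one extra coin toss. It needs no separate analysis.
- L\* is an integral of HT estimators, one for each event "the quantity exceeds $t$". Unbiasedness is then immediate, and 4-competitiveness is one application of Cauchy–Schwarz.
- A function and its lower convex hull have the same supporting lines. This identifies the optimal estimates for given data. Following these estimates for a guessed data vector, and revising the guess whenever the sample refutes it, gives U\*.

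We solve no integral equations and use no explicit variance tables.

Our statement departs from [1] in two places. First, [1] asserts that L\* is admissible and order-optimal, and that it is the only admissible monotone estimator. Theorem 2.2 refutes this. We prove a corrected statement, and we extend U\* to independent samples, so that the main conclusion of [1] holds in full. Second, for three or more instances with unequal thresholds, we prove that our version of U\* is admissible, but not that it is order-optimal. That case is not worked out in [1], which only remarks that the derivations extend.

**Roadmap:** Section 2 gives the model and the theorems. Section 3 reduces independent samples to coordinated ones, and Section 4 treats coordinated samples. Sections 5 and 6 discuss extensions and earlier work.

## 2 Preliminaries

We use the single-key model of [1], which arises from both Poisson PPS (probability proportional to size) and priority sampling. The data is a vector $v\in\mathbb R_{\ge0}^r$ with $r\ge2$. For a fixed $p>0$ we estimate
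$$f(v)=(\max v-\min v)^p .$$
We write $m=\max v$ and $n=\min v$, and $v^\circ$ for $v$ with one smallest entry replaced by $0$.

**Sampling scheme.** Entry $i$ has a threshold $\tau_i>0$ and a seed $u_i$ uniform on $(0,1]$. It is sampled if $v_i\ge\tau_iu_i$. In *independent* sampling, $r=2$ and the seeds are independent. In *shared-seed* (coordinated) sampling, all seeds equal one value $u$. The *outcome* $S$ consists of the seeds and the sampled entries, and $S^*$ is the set of data vectors consistent with it.

**Estimators.** An *estimator* is a function $g$ from outcomes to $[0,\infty]$, Borel in the seeds for each $v$, with $\mathsf E_v[g]=f(v)$ for all $v$. Thus nonnegativity and unbiasedness are part of the definition. In particular, $g=0$ almost surely on data with $f(v)=0$. Comparing variances is the same as comparing $Q_v(g)=\mathsf E_v[g^2]$. An estimator $g$ is

- *$v$-optimal* if it minimizes $Q_v$;
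- *$c$-competitive* if $Q_v(g)\le c\,Q_v(g')$ for all $v$ and all estimators $g'$;
- *admissible* if no estimator is at least as good on all data and better on some;
- *order-optimal*, for a given order on the data, if no estimator is better on some $v$ and at least as good on all vectors preceding $v$;
- *monotone* if $S_1^*\subseteq S_2^*$ implies $g(S_1)\ge g(S_2)$.

Lowering a seed shrinks $S^*$, so a monotone estimator is non-increasing in each seed. We denote the L\* and U\* estimators, defined below, by $L$ and $U$.

**Theorem 2.1.** *For every $p>0$ and all thresholds, the following hold in both sampling models.*

**(a)** *$L$ is a monotone, 4-competitive estimator with finite variances. Every monotone estimator $g$ has $Q_v(g)\ge Q_v(L)$ for all $v$, with equality only if $g=L$ almost surely on $v$.*

**(b)** *A $v$-optimal estimator exists for every $v$. With shared seeds, an estimator is $v$-optimal if and only if its estimates on $v$ are almost everywhere the negated slope of the lower hull of the lower bound function (Section 4).*

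**(c)** *$U$ is an admissible estimator, bounded on each $v$. If $r=2$ or the thresholds are equal, then $U$ is $v^\circ$-optimal, and every $v^\circ$-optimal estimator has at least the variance of $U$ on $v$. Hence $U$ is order-optimal when larger ranges come first.*

**(d)** *With independent seeds, or with shared seeds and equal thresholds, the competitive ratio of $L$ is exactly $2$ for $p=1$ and exactly $5/2$ for $p=2$.*

The last sentence of (c) follows because either $v=v^\circ$ or $v^\circ$ has a larger range than $v$. Parts (b) and (d) contain Theorem 4.1 and Lemma 4.1 of [1].

**Theorem 2.2.** *In the settings of (d), and for every $p>0$, $L$ is not admissible. Hence it is not order-optimal for any order and, by (a), no monotone estimator is admissible.*

## 3 Independent PPS sampling

We deduce both theorems for independent seeds from their shared-seed versions. Let $\{i,j\}=\{1,2\}$ and $\pi_i(x)=\min\{1,x/\tau_i\}$. *Scheme $j$* is shared-seed sampling of two entries with both thresholds equal to $\tau_j$.

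**Lifting.** Let $g_1,g_2$ be estimators for schemes 1 and 2. We may assume they vanish when nothing is sampled, since those are the outcomes of the data $0$. Their *lift* is $0$ on data with equal entries. On data with $v_i=m>v_j$ it is
$$\tilde g=\frac{\mathbf 1[i\text{ is sampled}]}{\pi_i(m)}\;g_j(u_j,v).$$
This is a function of the outcome. An outcome consistent with equal entries always gets $0$. Any other outcome reveals $i$, $m$, and the outcome of scheme $j$ at seed $u_j$. By independence of the seeds, $\tilde g$ is unbiased and
$$Q_v(\tilde g)=Q_v(g_j)/\pi_i(m).\tag{1}$$

**Averaging.** Conversely, let $G$ be an estimator for independent sampling, and fix $i$. Given two values $m\ge n$, place $m$ in entry $i$ and $n$ in entry $j$. Define
$$g(u)=\int_0^1G(u_i,\,u_j=u)\,du_i\quad\text{if }u\tau_j\le m,\qquad g(u)=0\quad\text{otherwise}.$$
This is a function of the outcome of scheme $j$, and it is non-increasing in $u$ if $G$ is monotone.

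When $u_i\tau_i>m$, the outcome is also that of the data $(n,n)$. When $u_j\tau_j>m$, it is that of $(m,m)$. So $G$ vanishes almost surely in both cases. It follows that $g$ is unbiased, and Cauchy–Schwarz in $u_i$ gives
$$Q_v(G)\ge Q_v(g)/\pi_i(m)\qquad\text{whenever }v_i=m>v_j.\tag{2}$$

**Transferring the theorems.** Define $L$ and $U$ as the lifts of their shared-seed versions. Each variance comparison in the theorems concerns either one vector $v$ or the pair $v,v^\circ$, which have the same $i$ and $m$. The factor $\pi_i(m)$ is therefore common to both sides, and (1) and (2) transfer the comparison. For (a), note that Section 4 uses only that the competitor is non-increasing in the seed.

Two details remain. The equality case of (a) holds because two different monotone minimizers would have a strictly better monotone average. For monotonicity of $L$, formula (5) below shows that the lift is
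$$L=\frac{1}{\pi_i(m)}\int_y^m\frac{p(m-x)^{p-1}}{\pi_j(x)}\,dx,\qquad y=\min\{m,\max\{v_j,u_j\tau_j\}\},$$
when $i$ is sampled, and $0$ otherwise. For fixed data this is a non-decreasing function of $\inf_{S^*}f$, which is $(m-y)^p$ or $0$ in the respective cases. So $L$ is monotone. It is the estimator of [1, Table 1].

## 4 Shared-seed sampling

Fix the data $v$, put $F=f(v)$, and regard each estimator as a function $g(u)$ of the seed. The outcome at seed $u$ determines the outcomes at all larger seeds. When the thresholds are equal, we rescale them to $1$.

**The lower bound function.** Let $\ell(u)=\ell_v(u)$ be the infimum of $f$ over the vectors consistent with the outcome at $u$. It is non-increasing. With equal thresholds, $\ell(u)=(m-\max\{n,u\})_+^p$.

Every consistent vector is within $u\max_i\tau_i$ of $v$ in each entry, and $f$ is Lipschitz near $v$ if $F>0$. So for some constant $C\ge F$ depending on $v$,
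$$F-\ell(u)\le Cu .\tag{3}$$
A vector $z$ consistent with the outcome at $u$ receives the same estimates as $v$ on $[u,1]$, and these integrate to at most $f(z)$. Hence every estimator satisfies
$$\int_u^1 g\le\ell(u).\tag{4}$$

### The L\* estimator

For $0\le t<F$, let $P(t)=\Pr[\ell(u)>t]$. The event $\ell(u)>t$ is the interval $(0,P(t))$, up to its endpoint, and $P(t)\ge(F-t)/C$ by (3). Define
$$L(u)=\int_0^F\frac{\mathbf 1[\ell(u)>t]}{P(t)}\,dt .$$
For $t<\ell(u)$ we have $1/P(t)=1/u-\int_u^1\mathbf 1[\ell(x)>t]\,x^{-2}dx$. Integrating over $t$ gives
$$L(u)=\frac{\ell(u)}u-\int_u^1\frac{\ell(x)}{x^2}\,dx.$$
So $L$ depends only on the outcome, and it is the L\* estimator of [1]. With equal thresholds, the substitution $t=(m-x)^p$ gives
$$L(u)=\int_y^m\frac{p(m-x)^{p-1}}{\min\{1,x\}}\,dx,\qquad y=\min\{m,\max\{n,u\}\}.\tag{5}$$

*Proof of Theorem 2.1(a).* The integrand defining $L$ has mean $1$, so $L$ is unbiased. For fixed data, $L$ is a non-decreasing function of the lower bound, so it is monotone.

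Write $\bar g(u)=\frac1u\int_0^ug$. The events $\ell>t$ are nested, so Fubini's theorem gives
$$Q_v(L)=\int_0^F\!\!\int_0^F\frac{ds\,dt}{P(\min\{s,t\})}=2\int_0^F\frac{F-t}{P(t)}\,dt\le2CF.\tag{6}$$
For any estimator $g$, it also gives
$$\mathsf E_v[gL]=\int_0^F\bar g(P(t))\,dt.\tag{7}$$

By (4), the seeds above $P(t)$ contribute at most $t$ to the mean of $g$. Thus $\bar g(P(t))\ge(F-t)/P(t)$, and
$$Q_v(L)\le2\,\mathsf E_v[gL]\le2\sqrt{Q_v(g)\,Q_v(L)} .$$
This proves 4-competitiveness.

Now suppose that $g$ is non-increasing in the seed for all data. Every vector consistent with the outcome at $u$ then receives estimates of at least $g(u)$ on $(0,u]$. So (4) improves to
$$u\,g(u)+\int_u^1g\le\ell(u).$$
For $L$ this is an equality, since each $t<\ell(u)$ contributes $\bigl(u+(P(t)-u)\bigr)/P(t)=1$. The left side equals $F+u^2\bar g'(u)$ almost everywhere. Hence $\bar g'\le\bar L'$, and $\bar g(1)=\bar L(1)=F$ gives $\bar g\ge\bar L$. By (7), $\mathsf E_v[gL]\ge Q_v(L)$, and therefore
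$$Q_v(g)\ge Q_v(L)+\mathsf E_v[(g-L)^2].\qquad\square$$

### $v$-optimality

A *state* is a triple $(z,\rho,M)$, where $z$ is a data vector, $0<\rho\le1$, and $0\le M\le\ell_z(\rho)$. Its *lower hull* $H$ is the largest convex function on $[0,\rho]$ lying below $\ell_z$ and below the points $(0,f(z))$ and $(\rho,M)$. The lower hull in Theorem 2.1(b) is that of $(v,1,0)$.

The constant $M$ is a competitor for $H$, and by (3) so is a sufficiently steep line through $(0,f(z))$. Hence $H$ descends continuously from $f(z)$ to $M$, and $h=-H'$ is bounded, nonnegative and non-increasing. At corners we use the left derivative.

Call $g\ge0$ on $(0,\rho]$ *feasible* if $A(u)=M+\int_u^\rho g$ satisfies $A\le\ell_z$ and $A(0)=f(z)$. In particular, $h$ is feasible.

**Lemma 4.1.** *Up to null sets, $h$ is the unique feasible function minimizing $\int_0^\rho g^2$.*

*Proof.* Let $g$ be feasible and $\lambda\ge0$. A line below $A$ is also below $H$, so
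$$f(z)-\int_0^\rho(g-\lambda)_+\;\le\;\min_u\,(A(u)+\lambda u)\;\le\;\min_u\,(H(u)+\lambda u)\;=\;f(z)-\int_0^\rho(h-\lambda)_+ .$$
The first step uses $A(u)+\lambda u=f(z)-\int_0^u(g-\lambda)$. The last uses the same identity for $H$, together with the fact that $h$ is non-increasing.

Integrating $\int(g-\lambda)_+\ge\int(h-\lambda)_+$ over $\lambda\ge0$ gives $\int g^2\ge\int h^2$. Uniqueness follows from strict convexity, because $(g+h)/2$ is feasible. $\square$

**Following a guess.** For each vector $w$ we build an estimator $U^w$. Start in the state $(w,1,0)$ and let the seed decrease from $1$.

- In state $(z,\rho,M)$, output $h(u)$ for as long as the *guess* $z$ is consistent with the outcome.
- At the largest seed $\rho'$ where it is not, move to the state $(z',\rho',H(\rho'))$. Here $z'$ is the outcome at $\rho'$ with the unsampled entries set to $0$.

The new triple is a state. This is clear if $\rho'=1$. Otherwise, for $\rho'<x\le\rho$,
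$$H(x)\le\ell_z(x)=\ell_v(x)\le\ell_v(\rho')=\ell_{z'}(\rho'),$$
and we let $x\downarrow\rho'$.

The output at $u$ uses only outcomes at seeds in $[u,1]$, so it is a function of the outcome at $u$. Every revision after the first adds a nonzero entry of $v$ to the guess. The guess therefore becomes $v$ after finitely many revisions, and the last hull brings the total integral to $f(v)$. Thus $U^w$ is an estimator, bounded on each $v$.

*Proof of Theorem 2.1(b).* By (4), every estimator is feasible for $(v,1,0)$. On the data $v$, the estimator $U^v$ outputs the $h$ of this state. Apply Lemma 4.1. $\square$

### The U\* estimator

Define $U=U^0$.

*Proof of Theorem 2.1(c).* Suppose that $g$ is at least as good as $U$ on all data. We show that $g=U$ almost everywhere on each $v$, by induction on the number of nonzero entries. Both vanish on $v=0$.

For $v\ne0$, let $(v,\rho,M)$ be the last state and $z$ the previous guess. Then $z$ has fewer nonzero entries than $v$, and it has the same outcomes on $(\rho,1]$. By induction, $g=U$ almost everywhere on this interval. So by (4), $g$ is feasible for $(v,\rho,M)$, and Lemma 4.1 forces $g=U$ almost everywhere on $(0,\rho]$ as well. Hence $U$ is admissible.

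Now assume that $r=2$ or that the thresholds are equal. On the data $v^\circ$, the hull of $(v^\circ,1,0)$ vanishes while the guess is $0$. Every later guess has maximum $m$, a zero entry, and the same lower bound function as $v^\circ$. So each revision restarts this hull at one of its own points. By Lemma 4.1 this changes nothing, since a better continuation could be spliced into $h$. Thus $U$ is $v^\circ$-optimal.

Let $g$ also be $v^\circ$-optimal. By (b), it agrees with $U$ almost everywhere on $v^\circ$. An outcome of $v$ that misses an entry is either an outcome of $v^\circ$ or, when $r=2$, an outcome of $(n,n)$. So $g=U$ almost everywhere on these outcomes. On the remaining seeds all entries are sampled and $\ell=F$, so the hull is a segment and $U$ is constant. There $g$ has the same integral as $U$, and hence $Q_v(g)\ge Q_v(U)$. $\square$

With equal thresholds this describes $U$ explicitly. Put $b=\min\{1,m\}$. On a nonempty outcome that misses an entry, the slope of the hull of $(m-u)_+^p$ gives
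$$U=\begin{cases}m^p/b&\text{if }p\le1\text{ or }m\ge p,\\[2pt] p\,\bigl(m-\min\{u,\tfrac{p-m}{p-1}\}\bigr)^{p-1}&\text{otherwise.}\end{cases}$$
When all entries are sampled, $U$ is the constant that restores unbiasedness. This is the estimator of [1, Algorithm 1].

### The ratios for $p=1,2$

*Proof of Theorem 2.1(d).* Assume $m>n$. Let $H$ be the hull of $(v,1,0)$ and $b=\min\{1,m\}$. Then $H$ decreases strictly on $[0,b]$ and vanishes afterwards. Since $\ell\ge H$, we have $P(H(u))\ge u$ for $0<u\le b$. Substituting $t=H(u)$ in (6) gives
$$Q_v(L)\le2\int_0^b\bar h\,h .$$
If $H$ is linear on $[0,b]$, then $\bar h=h$ there and the ratio is at most $2$. This is always the case for $p\le1$, where $\ell$ is concave on $(0,b]$.

For $p=2$, $H$ is the hull of the parabola $(m-u)^2$ on $[0,b]$ and the points $(0,F)$ and $(b,0)$. If it is not linear, it follows the parabola on an interval $[\alpha,\beta]$ and the tangents outside that interval. So $h=2(m-u)$ on $[\alpha,\beta]$, and $h$ is constant on each side. The last tangent passes through $(b,0)$, which gives $h(\beta)=4(b-\beta)$.

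These slopes imply that $\bar h-h$ vanishes on $(0,\alpha]$ and is at most $\min\{u,\beta\}$ afterwards. Therefore
$$\int_0^b(\bar h-h)h\le\int_\alpha^\beta uh\,du+\beta(b-\beta)h(\beta)\le\frac14\Bigl(4\int_\alpha^\beta uh\,du+b\,h(\beta)^2\Bigr)=\frac14\int_0^bh^2,$$
where the last step is integration by parts. The ratio is thus at most $2\cdot\frac54=\frac52$.

Both bounds are attained at $v=(1,0,\dots,0)$. There (6) gives $Q_v(L)=2$ for $p=1$ and $10/3$ for $p=2$, while $\int h^2$ is $1$ and $4/3$ respectively. $\square$

### L\* is not admissible

*Proof of Theorem 2.2.* We change $L$ only on nonempty outcomes with $m\le1$. On these, (5) reads $L=\Lambda(y)$, where $y=\max\{n,u\}$ and
$$\Lambda(y)=\int_y^m\frac{p(m-x)^{p-1}}{x}\,dx\ge(m-y)^p .$$
Put $\varepsilon=p/(p+2)^2$ and $D(y)=\varepsilon y(m-y)^{p+1}$. Add to $L$ the correction
$$d=\begin{cases}-D'(u)&\text{if some entry is missing }(n<u\le m),\\ -D(n)/n&\text{if all entries are sampled }(u\le n).\end{cases}$$
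This is a function of the outcome, and its mean is $0$ because $D(0)=D(m)=0$. Since $D'(y)=\varepsilon(m-y)^p(m-(p+2)y)$, in both cases
$$|d|\le\varepsilon(p+1)(m-y)^p\le L.$$
So $L+d$ is an estimator.

Let $I=\int_n^m(m-y)^{2p}dy=(m-n)^{2p+1}/(2p+1)$. Integration by parts gives
$$\mathsf E_v[Ld]=-\int_n^m\Lambda D'-\Lambda(n)D(n)=\int_n^m\Lambda'D=-\varepsilon pI,$$
where $\Lambda(n)D(n)$ is read as its limit $0$ if $n=0$. Also
$$\mathsf E_v[d^2]\le\varepsilon^2(p+1)^2I+\varepsilon^2n(m-n)^{2p+2}\le\varepsilon^2(p+2)^2I=\varepsilon pI .$$
Hence $Q_v(L+d)\le Q_v(L)-\varepsilon pI$. The variance drops strictly whenever $n<m\le1$, and it is unchanged on all other data. $\square$

For example, take $p=1$ and $v=(1,0)$. Then $L=\ln(1/u)$ and $d=-(1-u)(1-3u)/9$, and the second moment falls from $2$ to $2-88/1215$.

The argument for order-optimality in [4, Lemma 3.1] considers an earliest vector on which two estimators differ. Here $L$ and $L+d$ differ on vectors of arbitrarily small positive range, so there is no earliest one. The example does not affect that argument on finite domains.

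## 5 Extensions

For shared seeds, the proofs of (a), (b) and the admissibility in (c) use only that $f\ge0$, that $f(0)=0$, and that (3) holds. They therefore apply unchanged to the one-sided distance $(v_1-v_2)_+^p$.

## 6 Related work

The model, the L\* and U\* estimators, and the ratios $4$, $2$ and $5/2$ are due to Cohen [1, 2], as is the comparison of L\* with other monotone estimators. An earlier $L_1$ estimator for coordinated samples appears in [6]. Cohen and Kaplan [5] introduced constraint (4), competitiveness and the lower hull theorem. They also proved the version of that theorem which starts from a point $(\rho,M)$; see [3, Theorem 2.1]. Lemma 4.1 is their result with a different proof, using the classical majorization argument of Hardy, Littlewood and Pólya [7].

The closest earlier proof of competitiveness is in [3], which also obtains the ratio $27/8$ for a different estimator. It writes L\* as an integral against $-\ell'$, a form equivalent to ours by a change of variable. It then applies Cauchy–Schwarz to L\* and $-\ell'$, as in the usual proof of Hardy's inequality [7]. That route requires the hull theorem and, for non-convex $\ell$, a further comparison with the hull. Pairing L\* directly with the competing estimator in (7) removes both steps.

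Dividing increments by their survival probabilities is also the basis of the debiasing methods of McLeish [10] and of Rhee and Glynn [11]. Kahalé [9] optimizes such methods using convex hulls. The averaging in Section 3 is Rao–Blackwellization.

## 7 Conclusion

Admissible distance estimators exist for both independent and coordinated weighted samples, and their analysis reduces to one integral representation and one lemma on convex hulls. L\* remains competitive and is the best monotone estimator, but on continuous data it is not admissible.
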